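\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline\Omega}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Boundary regularity in dimension two]
{A short proof of boundary regularity for the second boundary-value
problem of the planar Monge-Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Chen, Liu and Wang: if
$\Omega,\Omega^*\subset\mathbb R^2$ are bounded convex $C^{1,\alpha}$ domains and
$f\in C^\alpha(\overline\Omega)$ is positive, then a convex solution of $\det D^2u=f$,
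$Du(\Omega)=\Omega^*$, belongs to $C^{2,\alpha}(\overline\Omega)$.
We parametrise the graph of $Du$ by a half-disc, on which the problem is a small
perturbation of the Cauchy-Riemann equation. One length-area inequality then yields
both the obliqueness and the bound for $D^2u$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the regularity up to the boundary of convex solutions to
\begin{equation}\label{MA}
\left\{\begin{array}{ll}
\det D^2u=f &\quad\text{in }\Om,\\
Du(\Om)=\Om^*, &
\end{array}\right.
\end{equation}
where $\Om,\Om^*\subset\R^2$ are bounded convex domains and $f$ is positive.
The map $Du$ is the optimal transport, for the quadratic cost, from $f\,dx$ on $\Om$
to Lebesgue measure on $\Om^*$.

For sufficiently smooth, uniformly convex domains, global regularity is due to
Delano\"e \cite{De} in the plane and to Caffarelli \cite{C96} and Urbas \cite{Ur} in
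all dimensions. Chen, Liu and Wang treated convex $C^{1,1}$ domains in \cite{CLW}.
In \cite[Theorem 1.1]{CLW2} they reached the following sharp result in the plane.

\begin{theorem}\label{thm}
Let $\alpha\in(0,1)$, let $\Om,\Om^*\subset\R^2$ be bounded convex domains with
$C^{1,\alpha}$ boundaries, and let $f\in C^\alpha(\bom)$ be positive. Then a convex
solution $u$ of \eqref{MA}, normalised by $\inf_\Om u=0$, satisfies
\begin{equation}\label{main}
\|u\|_{C^{2,\alpha}(\bom)}\le C,
\end{equation}
where $C$ depends only on $\alpha$, $\Om$, $\Om^*$, $\inf f$ and $\|f\|_{C^\alpha(\bom)}$.
\end{theorem}

The proof in \cite{CLW2} imports the uniform density of centred sub-level sets from
\cite{C96} and the obliqueness from \cite{CLW}. It improves the shape of the sub-level
sets by iteration, and concludes with the perturbation argument of \cite{CLW}.
Collins and Tong \cite{CT} extended the theorem to all dimensions and shortened the
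first part of this scheme. They establish a monotonicity formula, by approximation
from the smooth uniformly convex case, and deduce obliqueness from the homogeneity of
blow-ups. Their last step is again the perturbation argument of \cite[\S6]{CLW}.
See also \cite{SY} for $W^{2,p}$ estimates in arbitrary planar convex domains, and
\cite{MO} for $\eps$-regularity in $C^{1,\alpha}$ domains.

Our purpose is to give a direct proof of Theorem \ref{thm}. From the theory of the
Monge-Amp\`ere equation we take only Caffarelli's interior regularity and his global
$C^{1,\delta}$ estimate, which are also the starting point of \cite{CLW2,CT}.
We need no uniform density, blow-up, Pogorelov estimate, monotonicity formula or
comparison with smooth solutions. The method is two-dimensional, and we do not
address the Sobolev estimates that are also proved in \cite{CLW2}.

The idea is to prove first that the \emph{graph} of $y=Du(x)$ is a $C^{1,\alpha}$
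surface with boundary, and only afterwards that its tangent plane is not vertical.
At an oblique boundary point we flatten $\p\Om$ and $\p\Om^*$ separately, by maps
$x\mapsto X$ and $y\mapsto Y$, and take $z=X+Y$ as the independent variable.
Then $z$ ranges over a half-disc, $X$ is a Lipschitz function of $z$ by the convexity
of $u$, and \eqref{MA} becomes a perturbed Cauchy-Riemann equation for $X$, however
degenerate $D^2u$ may be. Two things could go wrong: the point might not be oblique,
or the tangent plane might be degenerate. In either case, one of the pairs
$(y_1,x_2)$, $(x_1,y_2)$ would vanish to order $1+\alpha$ in terms of the other.
But these pairs are related by an almost conformal map, and the convexity of the
domains prevents this map from opening angles.

The tools are classical. The variable $x+Du(x)$ goes back to Lewy and to Minty
\cite{Mi}, and was used for the interior planar problem in \cite{ADK}. The partial
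Legendre transform has been used in the plane since Lewy and Heinz, see
\cite{Sch,Liu}. For $f\equiv1$, Wolfson \cite{Wo} studied \eqref{MA} through
pseudoholomorphic discs, and Rakshit and Sen \cite{RS} recently used the holomorphic
map $x_1+iy_2\mapsto y_1+ix_2$ to prove, among other results, regularity under small
$C^{1,\alpha}$ perturbations of the domains. Interior Schauder estimates followed by
bounds for the Jacobian appear in \cite{ACFJK} for nonlinear Beltrami equations.
What we add is the flattened variable $X+Y$, and the reduction of both obliqueness
and non-degeneracy to Lemma \ref{sector}.

In \S2 we prove that lemma, the obliqueness, and a Schauder estimate for the
Cauchy-Riemann operator. Theorem \ref{thm} is proved in \S3.

\section{Preliminary}

\subsection{Known regularity and normalisation}

By a solution of \eqref{MA} we mean a convex function whose gradient pushes $f\,dx$
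forward to Lebesgue measure on $\Om^*$. As $\Om^*$ is convex, this agrees with
Aleksandrov's notion \cite{C92a}. Let $v(y)=\sup_{x\in\Om}(x\cdot y-u(x))$, and
suppose that $\lambda^{-1}\le f\le\lambda$. We use two results of Caffarelli, valid
for all bounded convex domains.

\begin{itemize}
\item[(A)] \cite{C92b} For some $\delta>0$ we have $u\in C^{1,\delta}(\bom)$ and
$v\in C^{1,\delta}(\overline{\Om^*})$, and $Du:\bom\to\overline{\Om^*}$ is a
homeomorphism with inverse $Dv$. The exponent $\delta$ and the $C^\delta$ norms of
$Du$, $Dv$ are controlled by $\lambda,\Om,\Om^*$.

\item[(B)] \cite{C90,C92a} If $f\in C^\alpha(\bom)$ and $\Om'\Subset\Om$, then
$u\in C^{2,\alpha}(\overline{\Om'})$, and $\|D^2u\|_{C^\alpha(\overline{\Om'})}$ is
controlled by $\alpha,\lambda,\|f\|_{C^\alpha},\Om',\Om,\Om^*$.
\end{itemize}

Thus, in the setting of Theorem \ref{thm}, $Du:\Om\to\Om^*$ is a $C^1$ diffeomorphism,
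$Du(\p\Om)=\p\Om^*$, and $\det D^2v=1/f(Dv)$. We always write $y=Du(x)$. Subscripts on
$u$ and $v$ denote derivatives, and $\R^2$ is identified with $\CC$.

Fix a point of $\p\Om$. After translating, subtracting an affine function from $u$
and multiplying $u$ by a positive constant, we may assume that it is the origin and that
\begin{equation}\label{norm}
u(0)=0,\qquad Du(0)=0,\qquad f(0)=1.
\end{equation}
Then $u,v\ge0$, $v(0)=0$ and $u(x)+v(y)=x\cdot y$. Let $\nu,\nu^*$ be the inner unit
normals of $\Om,\Om^*$ at $0$. By convexity,
\begin{equation}\label{half}
x\cdot\nu>0\quad\text{and}\quad y\cdot\nu^*>0\qquad\text{for all }x\in\Om.
\end{equation}

\subsection{A length-area inequality}\label{LA}

In this subsection we use only \eqref{norm}, the regularity
$u\in C^1(\bom)\cap C^2(\Om)$, and the continuity and positivity of $f$.
The results therefore apply to $v$ as well.

Suppose that $\nu=e_2$. Near $0$ we have $\Om=\{x_2>\rho(x_1)\}$, with
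$0\le\rho(x_1)\le C|x_1|^{1+\alpha}$. Define
\[
F(x)=(y_1,x_2),\qquad G(x)=(x_1,y_2).
\]
Since $\Om$ is convex and $u_{11},u_{22}>0$, both maps are $C^1$ diffeomorphisms of
$\Om$ onto their images. The map $\Phi=F\circ G^{-1}$ has differential
\[
D\Phi=\frac1{u_{22}}\begin{pmatrix} f&u_{12}\\ -u_{12}&1\end{pmatrix}.
\]
The ratio $K\ge1$ of its singular values satisfies
$K+K^{-1}=\frac{f^2+1+2u_{12}^2}{f+u_{12}^2}\le f+f^{-1}$. Hence, in the operator norm,
\begin{equation}\label{qc}
\|D\Phi\|^2\le\max(f,f^{-1})\det D\Phi .
\end{equation}

The function $u_2$ increases strictly along vertical chords of $\Om$. So $G$ vanishes
in $\bom$ only at $0$, and by compactness $G^{-1}(\zeta)\to0$ as $\zeta\to0$ in
$G(\Om)$. Moreover, if $(0,a)\in\Om$, then $u_2(x_1,a)\ge c>0$ for small $|x_1|$.
The intermediate value theorem on vertical chords gives
\begin{equation}\label{image}
\zeta\in G(\Om)\quad\text{whenever $|\zeta|$ is small and }
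\zeta_2>b(\zeta_1):=u_2(\zeta_1,\rho(\zeta_1)).
\end{equation}

The map $\zeta\mapsto\zeta^{1+\alpha}$ does not send a sector into itself. The next
lemma is the corresponding statement for $\Phi$. Its proof is the length-area
argument of Gr\"otzsch, see \cite[Chapter I]{Ah}.

\begin{lemma}\label{sector}
Let $\Sigma=\{\zeta\ne0:0<\arg\zeta<\theta\}$, where $0<\theta\le\pi$. The following
three statements cannot all hold.
\begin{itemize}
\item[$(i)$] $F(\Om)\subset\Sigma$.
\item[$(ii)$] For each small $\eta>0$ there is $r>0$ such that $G(\Om)$ contains
\[
\Sigma_{\eta,r}=\{0<|\zeta|\le r,\ \eta\le\arg\zeta\le\theta-\eta\}.
\]
\item[$(iii)$] $|F(x)|\le C|G(x)|^{1+\alpha}$ for all $x\in\Om$ near $0$ with
$G(x)\in\Sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose they do. Given $\eta$, take $r$ so small that $(ii)$ holds, and that $(iii)$
and $\max(f,f^{-1})\le1+\eta$ hold on $G^{-1}(\Sigma_{\eta,r})$. Define
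\[
\Psi(\sigma+i\phi)=\log\Phi(re^{\sigma+i\phi}),
\qquad \sigma\le0,\quad \eta\le\phi\le\theta-\eta .
\]
The map $\Psi=\Psi_1+i\Psi_2$ is injective. By $(i)$, $(iii)$, \eqref{qc} and the
conformality of $\exp$ and $\log$,
\[
0<\Psi_2<\theta,\qquad \Psi_1\le(1+\alpha)\sigma+C_1,\qquad
|D\Psi_1|^2\le(1+\eta)\det D\Psi .
\]
Let $m$ be the minimum of $\Psi_1$ on $\{\sigma=0\}$. For large $T$ put
$L=(1+\alpha)T+m-C_1>0$, so that $\Psi_1\le m-L$ on $\{\sigma=-T\}$. Let $E$ be the
part of the rectangle $(-T,0)\times(\eta,\theta-\eta)$ where $m-L<\Psi_1<m$.
Then $|\Psi(E)|\le\theta L$. On each horizontal segment across the rectangle,
$\Psi_1$ takes every value in $(m-L,m)$. Therefore
\[
(\theta-2\eta)^2L^2\le\Big(\int_E|D\Psi_1|\Big)^2
\le(1+\eta)\,|E|\,|\Psi(E)|\le(1+\eta)(\theta-2\eta)T\,\theta L .
\]
Letting $T\to\infty$ we obtain $(1+\alpha)(\theta-2\eta)\le(1+\eta)\theta$, which is
false for small $\eta$.
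\end{proof}

\subsection{Obliqueness}

\begin{lemma}\label{oblique}
Under the hypotheses of Theorem \ref{thm} and \eqref{norm}, we have $\nu\cdot\nu^*>0$.
\end{lemma}

\begin{proof}
If $\nu\cdot\nu^*<0$, then $-t\nu^*\in\Om$ for small $t>0$, and $u(-t\nu^*)$ is
strictly decreasing in $t$ by \eqref{half}. This contradicts $u\ge u(0)$.

Suppose that $\nu\cdot\nu^*=0$. After an orthogonal change of coordinates, $\nu=e_2$
and $\nu^*=e_1$. We verify $(i)$--$(iii)$ of Lemma \ref{sector} with $\theta=\pi/2$.

By \eqref{half} we have $y_1>0$ and $x_2>0$ in $\Om$, which is $(i)$.

The homeomorphism $Du:\bom\to\overline{\Om^*}$ has positive Jacobian in $\Om$, so it
preserves the anticlockwise orientation of the boundaries. The oriented tangents of
$\p\Om$ and $\p\Om^*$ at $0$ are $e_1$ and $-e_2$. Hence $b(x_1)<0$ for small $x_1>0$,
and $(ii)$ follows from \eqref{image}.

For $(iii)$, let $a>0$ be small and put $h=u(0,a)$ and $l=c_0a^{1/(1+\alpha)}$.
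If $c_0>0$ is a small constant, the rectangle $R=[-l,0]\times[a/2,a]$ lies in $\Om$.
As $u_1>0$, we have $0\le u(x)\le u(0,x_2)\le h$ in $R$. By convexity,
$|u_1|\le4h/l$ and $|u_2|\le8h/a$ in the concentric rectangle $R'$ with sides half as
long. Thus
\[
\frac{la}{8}\inf f\le|Du(R')|\le\frac{128h^2}{la},
\]
that is, $u(0,a)\ge ca^\gamma$ with $\gamma=1+\frac1{1+\alpha}$. Using $u_1>0$ again,
\begin{equation}\label{growth}
u(x)\ge cx_2^\gamma\qquad\text{for $x\in\Om$ near $0$ with $x_1>0$.}
\end{equation}
The same argument applies to $v$ with the two indices exchanged, since $v_2=x_2>0$.
It gives $v(y)\ge cy_1^\gamma$ for $y\in\Om^*$ near $0$ with $y_2>0$. So if $x$ is
near $0$ and $G(x)\in\Sigma$,
\[
|F||G|\ge F\cdot G=x\cdot y=u(x)+v(y)\ge c|F|^\gamma .
\]
This is $(iii)$, and we have contradicted Lemma \ref{sector}.
\end{proof}

\begin{remark}
The area comparison behind \eqref{growth} also appears in the proof of obliqueness by
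Savin and Yu \cite[\S3]{SY}. There it is combined with a maximum principle for the
linearised equation and an approximation by smooth solutions.
\end{remark}

\subsection{A Schauder estimate}

Write $z=s+it$ and $B_r^+=\{|z|<r,\ t>0\}$. The following lemma is proved by
Campanato's method. As in partial Schauder estimates (compare \cite{DK}), we first
estimate the tangential derivative alone, so that the boundary can be removed by
reflection.

\begin{lemma}\label{schauder}
There is $\eps=\eps(\alpha)>0$ with the following property. Let $w\in C^1(B_r^+;\CC)$
be Lipschitz, with real boundary values on $\{t=0\}$. Suppose that $g=w_s+iw_t$ satisfies
\begin{equation}\label{hyp}
|g(z)-g(z')|\le\eps|w_s(z)-w_s(z')|+M|z-z'|^\alpha\qquad\text{for }z,z'\in B_r^+ .
\end{equation}
Then $Dw\in C^\alpha(\overline{B_{r/2}^+})$, with norm controlled by $\alpha,r,M$ and
$\sup|Dw|$.
\end{lemma}

\begin{proof}
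Extend $w$ to a Lipschitz function on $B_r$ by $w(\bar z)=\overline{w(z)}$. Then
$p=w_s$ and $g$ obey the same reflection rule, so \eqref{hyp} holds whenever
$z,z'\in B_r$ lie on the same horizontal line, other than $\{t=0\}$. Also
$p_s+ip_t=g_s$ in $B_r$ in the sense of distributions.

Fix $z_0\in\overline{B_{r/2}}$. For $R\le r/4$ let $Q_R=z_0+(-R,R)^2\subset B_r$, and put
\[
\|\varphi\|_R^2=\frac1{|Q_R|}\int_{Q_R}|\varphi|^2,\qquad \omega(R)=\|p-p_R\|_R,
\]
where $p_R$ is the mean of $p$ over $Q_R$. Let $g_0(t)$ be the mean of $g$ over the
horizontal slice of $Q_R$ at height $t$. Set $\tilde g=g-g_0(t)$ in $Q_R$ and
$\tilde g=0$ elsewhere. Averaging \eqref{hyp} over $z'$ in the slice through $z$, we get
\[
\|\tilde g\|_R\le N:=2\eps\,\omega(R)+2MR^\alpha .
\]
Let $q\in L^2(\R^2)$ be obtained from $\tilde g$ by the Fourier multiplier
$\xi_1/(\xi_1+i\xi_2)$. Then $\|q\|_R\le N$ by Plancherel's theorem, and
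$q_s+iq_t=\tilde g_s=g_s$ in $Q_R$. Hence $H=p-p_R-q$ is holomorphic in $Q_R$, with
$\|H\|_R\le\omega(R)+N$. For $0<\kappa\le\frac12$, Cauchy's estimate gives
\begin{align*}
\omega(\kappa R)&\le\|H-H(z_0)\|_{\kappa R}+\|q\|_{\kappa R}
\le C\kappa\big(\omega(R)+N\big)+\kappa^{-1}N\\
&\le C_0(\kappa+\eps\kappa^{-1})\,\omega(R)+C_0\kappa^{-1}MR^\alpha,
\end{align*}
where $C_0$ is an absolute constant. Choose $\kappa$ with $4C_0\kappa\le\kappa^\alpha$,
and let $\eps=\kappa^2$. Then
\[
\frac{\omega(\kappa R)}{(\kappa R)^\alpha}\le\frac12\,\frac{\omega(R)}{R^\alpha}+CM .
\]
Since $\omega\le\sup|Dw|$, it follows that $\omega(R)\le CR^\alpha$ for all $R\le r/4$,
uniformly in $z_0$. By Campanato's criterion \cite{Cam}, this means that
$p\in C^\alpha(\overline{B_{r/2}})$. By \eqref{hyp}, $g$ and $w_t=i(p-g)$ are then
$C^\alpha$ in $\overline{B^+_{r/2}}$.
\end{proof}

\section{Proof of Theorem \ref{thm}}

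By (B), it suffices to estimate $D^2u$ near a given boundary point, where we assume
\eqref{norm}. Let $A$ be the matrix whose first column is the anticlockwise unit
tangent of $\p\Om$ at $0$ and whose second column is $\nu^*$. By Lemma \ref{oblique},
$A$ is invertible. The function $u(Ax)$ solves a problem of the form \eqref{MA} for
the domains $A^{-1}\Om$ and $A^T\Om^*$, whose inner normals at $0$ are
$A^T\nu=(\nu\cdot\nu^*)e_2$ and $A^{-1}\nu^*=e_2$. After multiplying it by a constant,
we may therefore assume that \eqref{norm} holds and that, near the origin,
\[
\Om=\{x_2>\rho(x_1)\},\qquad\Om^*=\{y_2>\rho_*(y_1)\},
\]
where $\rho,\rho_*\in C^{1,\alpha}$ vanish at $0$ together with their derivatives.

\begin{proof}[Proof of Theorem \ref{thm}]
Steps 1--3 prove the regularity, and Step 4 the dependence of the constant.

\medskip
\noindent{\bf Step 1.} \emph{The graph of $Du$ is Lipschitz over a half-disc.}
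For $x\in\bom\cap\overline{B_{r_0}}$ and $y=Du(x)$, set
\[
X=(x_1,\,x_2-\rho(x_1)),\qquad Y=(y_1,\,y_2-\rho_*(y_1)),\qquad Z=X+Y.
\]
By (A), we can take $r_0$ so small that $x$ and $y$ stay in the neighbourhoods above,
with $|\rho'(x_1)|,|\rho_*'(y_1)|\le\frac15$. Let $\Delta$ denote the difference of the
values at two points. The convexity of $u$ gives $\Delta x\cdot\Delta y\ge0$, and so
$|\Delta x+\Delta y|\ge(|\Delta x|+|\Delta y|)/\sqrt2$. Hence
\begin{equation}\label{minty}
|\Delta Z|\ge\Big(\frac1{\sqrt2}-\frac15\Big)\big(|\Delta x|+|\Delta y|\big)
\ge\frac12\big(|\Delta x|+|\Delta y|\big).
\end{equation}
In particular $Z$ is a $C^1$ diffeomorphism of $\Om\cap B_{r_0}$ onto an open set.
We have $X_2,Y_2>0$ in $\Om$, $X_2=Y_2=0$ on $\p\Om$, and $|Z|\ge r_0/2$ on
$\p B_{r_0}$. So $Z(\Om\cap B_{r_0})$ meets $B^+_{r_0/2}$ in a nonempty set that is
open and relatively closed, and therefore contains $B^+_{r_0/2}$.

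We now regard $x,y,X,Y$ as functions of $z=s+it=Z(x)\in B^+_{r_0/2}$. They are $C^1$,
and Lipschitz by \eqref{minty}. Moreover $Y=z-X$ and $0<X_2<t$, so $X_2=0$ on $\{t=0\}$.

\medskip
\noindent{\bf Step 2.} \emph{The graph is $C^{1,\alpha}$ up to the boundary.}
Write $\{\varphi,\psi\}=\varphi_s\psi_t-\varphi_t\psi_s$. By the chain rule, the
equation $\det D^2u=f$ and the symmetry of $D^2u$ give
\[
\{y_1,y_2\}=f\,\{x_1,x_2\},\qquad\{x_1,y_1\}+\{x_2,y_2\}=0 .
\]
Substitute $x=(X_1,X_2+\rho(X_1))$ and $y=(Y_1,Y_2+\rho_*(Y_1))$. As $Y=z-X$, we have
\begin{gather*}
\{Y_1,Y_2\}=1-\p_sX_1-\p_tX_2+\{X_1,X_2\},\\
\{X_1,Y_1\}+\{X_2,Y_2\}=\p_sX_2-\p_tX_1,
\end{gather*}
and the two identities become
\begin{equation}\label{CR}
\begin{aligned}
\p_sX_1+\p_tX_2&=1+(1-f)\{X_1,X_2\},\\
\p_tX_1-\p_sX_2&=\rho'\{X_1,Y_2\}+\rho_*'\{X_2,Y_1\}+\rho'\rho_*'\{X_1,Y_1\}.
\end{aligned}
\end{equation}
Here $f,\rho',\rho_*'$ are evaluated at $x(z),x_1(z),y_1(z)$.

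Let $w=X_1-iX_2$, which is real on $\{t=0\}$. The left-hand sides of \eqref{CR} are
the real and imaginary parts of $g=w_s+iw_t$. On the right, the brackets are
polynomials in $Dw$, and $Dw$ is bounded. Their coefficients vanish at $z=0$, and are
$C^\alpha$ in $z$ because $x$ and $y$ are Lipschitz. Hence, for any two points of
$B_r^+$ with $r\le r_0/2$,
\[
|\Delta g|\le Cr^\alpha\big(|\Delta w_s|+|\Delta w_t|\big)+C|\Delta z|^\alpha,
\]
with $C$ independent of $r$. Since $|\Delta w_t|\le|\Delta g|+|\Delta w_s|$, this
implies \eqref{hyp} when $r$ is small. By Lemma \ref{schauder}, $X$ belongs to
$C^{1,\alpha}(\overline{B^+_{r/2}})$, and so do $Y$, $x$ and $y$.

\medskip
\noindent{\bf Step 3.} \emph{The tangent plane is non-degenerate.}
Let $k=\p_sX_1(0)$. The boundary condition gives $\p_sX_2(0)=0$. Then \eqref{CR} gives
$\p_tX_1(0)=0$ and $\p_tX_2(0)=1-k$. Thus
\[
D_zx(0)=\begin{pmatrix}k&0\\0&1-k\end{pmatrix},\qquad
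D_zy(0)=\begin{pmatrix}1-k&0\\0&k\end{pmatrix},
\]
and the maps $F=(y_1,x_2)$, $G=(x_1,y_2)$ of \S\ref{LA} satisfy
\begin{equation}\label{exp}
F=(1-k)z+O(|z|^{1+\alpha}),\qquad G=kz+O(|z|^{1+\alpha}).
\end{equation}

Suppose that $k=1$, and take $\theta=\pi$ in Lemma \ref{sector}. Statement $(i)$ holds
because $x_2>0$ in $\Om$. On $\p\Om$ we have $t=0$, so
$(x_1,b(x_1))=G=(s,0)+O(|s|^{1+\alpha})$. Hence $b(x_1)=o(|x_1|)$, and $(ii)$ follows
from \eqref{image}. Finally $(iii)$ follows from \eqref{exp}. This contradiction shows
that $k\ne1$. Exchanging $u$ and $v$ exchanges $F$ and $G$ and leaves $z$ unchanged,
so the same argument shows that $k\ne0$.

Therefore $D_zx(0)$ is invertible. On a smaller half-disc $B^+_{r_1}$ we have
$\|D_zx-D_zx(0)\|\le\mu$, where $\mu=\frac12\min(|k|,|1-k|)$. There
$\|(D_zx)^{-1}\|\le\mu^{-1}$ and, the half-disc being convex,
$|\Delta x|\ge\mu|\Delta z|$. It follows that
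\[
D^2u=D_zy\,(D_zx)^{-1}
\]
is $C^\alpha$ as a function of $z\in B^+_{r_1}$, and hence as a function of $x$.
By (A), $Z$ maps $\Om\cap B_{r_2}$ into $B^+_{r_1}$ for some $r_2>0$. So
$u\in C^{2,\alpha}(\overline{\Om\cap B_{r_2}})$. Covering $\p\Om$ by finitely many such
neighbourhoods and using (B), we conclude that $u\in C^{2,\alpha}(\bom)$.

\medskip
\noindent{\bf Step 4.} \emph{The constant.}
Return to the original coordinates and fix $\alpha,\Om,\Om^*,\lambda$. Let $\mathcal K$
be the set of triples $(f,u,x_0)$ such that $f\ge\lambda^{-1}$,
$\|f\|_{C^\alpha(\bom)}\le\lambda$, $u$ solves \eqref{MA} with $\inf u=0$, and
$x_0\in\p\Om$. The push-forward condition is preserved under uniform convergence of
$f$ and $Du$. So, by (A), $\mathcal K$ is compact in $C^0(\bom)\times C^1(\bom)\times\p\Om$.

The matrix $A$ is continuous on $\mathcal K$ and everywhere invertible, so $A$ and
$A^{-1}$ are uniformly bounded. Together with (A), this makes the radii and constants
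in Steps 1 and 2, and in \eqref{exp}, uniform on $\mathcal K$. By \eqref{exp}, the
value of $G\cdot Z/|Z|^2$ at the point $x=(0,a)$ of the normalised domain tends to $k$
as $a\to0^+$, uniformly on $\mathcal K$. For fixed $a$ this value is continuous on
$\mathcal K$. Hence $k$ is continuous, and by Step 3, $\mu$ has a positive minimum on
$\mathcal K$. The radii and bounds in Step 3 are therefore uniform too, and
\eqref{main} follows.
\end{proof}

\end{document}
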